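\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\oM}{\overline{M}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Hyperelliptic Logarithmic Stable Maps}
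\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We desingularize spaces of stable maps from hyperelliptic curves, in particular
from curves of genus two, by moduli spaces of equivariant logarithmic stable maps.
The target is any smooth projective variety $X$ with a reductive group action for which
$X\times X$ has complexity at most one, and it may carry an invariant boundary divisor.
This covers all compact Hermitian symmetric spaces, the flag threefold, and a projective
space relative to a hyperplane. For Grassmannians we obtain a normal crossings
compactification, over $\ZZ[1/2]$, of the whole space of nonspecial hyperelliptic maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In positive genus, the closure of the locus of stable maps with smooth domain is usually
singular, even for a homogeneous target. In Main Theorem B of \cite{Kim}, Kim resolved this
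closure, for genus one and the target $\PP^r$, by a moduli space of log stable maps. Other
constructions in that case are given in \cite{VZ, RSW1}. In genus one, the logarithmic
method has since been applied to toric pairs \cite{RSW2}, to $\PP^r$ relative to a hyperplane
\cite{BNR}, and to products of projective spaces \cite{Zh}. In genus two, modular resolutions
are known for the target $\PP^r$ \cite{HLN, HN, BC}; other targets and relative maps are
named in \cite{BC} as directions for further work. The blow-ups of \cite{CMMP} exist in
every genus and for many targets, but they need not be smooth.

We construct modular desingularizations for a class of targets which includes all Grassmannians
and quadrics, some flag varieties, and some pairs. The construction applies in
genus two, to pointed curves of genus one, and to hyperelliptic curves of every genus. A map
$f:C\ra X$ from a curve with hyperelliptic involution $\iota$ is replaced by the equivariant map
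$(f,f\circ\iota):C\ra X\times X$, which is then lifted to a log map to a suitable birational model.
Only invariant obstructions matter for such a map, and $H^1(C,\co_C)$ has no invariants.

Let $G$ be a connected complex reductive group with a Borel subgroup $B$. The {\em complexity}
of an irreducible $G$-variety $Y$ is the codimension of a general $B$-orbit, that is, the
transcendence degree of $\CC(Y)^B$. Let $X$ be a smooth projective $G$-variety with a $G$-stable simple normal crossings divisor
$\partial X$, possibly empty. Assume throughout that $g\ge 1$ and $2g-2+n>0$. Denote by
$\oM_{g,n}(X,\beta)$ the stack of stable log maps to $(X,\partial X)$ of class $\beta$, with
arbitrary contact orders \cite{AC, GS}. It is Kontsevich's space when $\partial X=\emptyset$. Let
\[ H_{g,n}(X,\beta)\subset \oM_{g,n}(X,\beta) \]
be the locus where the domain is smooth, hyperelliptic, and not mapped into $\partial X$.
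{\em For $g\le 2$ every smooth curve counts as hyperelliptic}; in genus one we take the
involution which fixes the first marking.

\medskip

\noindent{\bf Main Theorem A.} {\em Suppose that $X\times X$, with the diagonal action, has complexity
at most one. Let $Z$ be any irreducible component of $H_{g,n}(X,\beta)$, and let $\overline{Z}$ be its reduced
closure in $\oM_{g,n}(X,\beta)$. Then there is a moduli stack $\widetilde{Z}$ of barycentric
hyperelliptic log stable maps, which is a smooth proper DM stack with normal crossings boundary, and whose
forgetful morphism $\widetilde{Z}\ra\overline{Z}$ is birational and $G$-equivariant.}

\medskip

The moduli problem is defined in \ref{Bary} and \ref{Def}, and its target in \ref{Model}.
There is no condition on $\beta$. The hypothesis holds in the following cases.
\begin{enumerate}
\item $X$ is a compact Hermitian symmetric space: a Grassmannian, a quadric, a Lagrangian
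Grassmannian, a spinor variety, the Cayley plane, the Freudenthal variety, or a product of these.
The complexity is zero \cite{Li}.
\item $X$ is the variety of flags of type $(1,2)$ or $(1,r)$ in $\CC^{r+1}$, for instance
the flag threefold. The complexity is one \cite{Po}.
\item $X$ is equivariantly birational to a homogeneous line bundle over a point or over a space in (1),
and $G$ contains the scalings of the fibers. A general $B$-orbit in the square of the line bundle is then dense in the base
and has positive dimension in the two-dimensional fibers. Examples are $\PP^r$ relative to a
hyperplane, the blow-up of $\PP^r$ along a linear subspace, and the Hirzebruch surfaces, absolute or relative to one or two disjoint sections.
\end{enumerate}

The morphism in Main Theorem A may modify some maps with smooth domain. For Grassmannians we
avoid this on the whole nonspecial locus, and we also leave characteristic zero. Let $\Gr_k(V)$ be the
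Grassmannian of rank $k$ quotients of a free $\ZZ[1/2]$-module $V$ of finite rank. A map of degree $d$ from $C$ to $\Gr_k(V)$
is a locally free quotient $V\ot\co_C\ra E$ of rank $k$ and degree $d$. Let
\[ U_{g,n}\subset H_{g,n}(\Gr_k(V),d) \]
be the open substack where $H^1(C,E)=0$. For $g\le 2$ its closure, when nonempty, is the main component of Kontsevich's space.

\medskip

\noindent{\bf Main Theorem B.} {\em There is a moduli stack $\widetilde{U}_{g,n}$ with finite diagonal,
smooth and proper over $\ZZ[1/2]$, which contains $U_{g,n}$ as the complement of a relative normal
crossings divisor. The inclusion of $U_{g,n}$ in Kontsevich's space extends to a $\GL(V)$-equivariant morphism
$\widetilde{U}_{g,n}\ra\oM_{g,n}(\Gr_k(V),d)$.}

\medskip

The moduli problem is defined in \ref{Complete}. In characteristic zero $\widetilde{U}_{g,n}$ is a DM stack. In odd
characteristic the mere existence of such a compactification is not provided by Hironaka's theorem.

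\subsection{Remarks}
Hyperelliptic plane curves were studied as rational curves in the Hilbert square of $\PP^2$ by Graber
\cite{Gr}, and in the orbifold symmetric square by Wise \cite{W1}. The log tangent bundle of a
regular spherical variety is generated by the Lie algebra of the group \cite{BiB}, and the resulting
unobstructedness of genus zero log maps was used by Chen and Zhu \cite{CZ}. In complexity one this global generation
can fail, and we have to use the deformations of the domain as well. Section \ref{Models} rests on the local structure
theorem \cite{BLV, Kn} and on the toroidal description of torus actions of complexity one
\cite[Ch.~IV]{KKMS}; see \cite{Ti} for the general theory. A different approach to hyperelliptic log curves,
through Gorenstein contractions, is developed in \cite{BB}.

One would like Main Theorem A for all flag varieties and all curves. We do not prove this.
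Our argument stops at complexity one, so it misses for example complete flags in $\CC^4$. It also needs
a preferred involution, and therefore does not apply to $(g,n)=(1,0)$.

\subsection{Conventions}
The base $\Lambda$ is $\Spec\CC$ or $\Spec\ZZ[1/2]$, with the trivial log structure. All log structures and
log fiber products are fine and saturated. A log algebraic stack is also regarded as a category over log schemes.
Its {\em interior} $\cM^\circ$ is the open substack where the log structure is trivial, and the complement is its boundary.
We write $\oM_S$ for the characteristic sheaf of $S$, and $T^\dagger$, $\Omega^\dagger$ for relative log tangent and cotangent sheaves.
Log curves are as in \cite{FK}; their markings are unordered unless we label them.

\section{Log Smooth Stacks}

This section contains three general tools. The third one passes from log smooth stacks to smooth ones.

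\subsection{Divisorial log structures}\label{Div}
A log regular stack is normal, its interior is dense, and its log structure consists of the functions which
are invertible on the interior \cite{K2, Ni}. Log smooth stacks over $\Lambda$ are log regular. So is the spectrum
of a DVR with the log structure of its closed point, and so is a log curve over a log regular base.

It follows that a morphism of underlying stacks from a log regular stack to a log stack, which maps the interior into the
interior, is a log morphism in a unique way. In particular, a marked prestable curve over a log regular base is
canonically a log curve if it is smooth over the interior.

\subsection{The valuative criterion}\label{Val}
Let $\cM$ be an algebraic stack of finite type over $\Lambda$ with separated, quasi-compact diagonal, and let $U$ be a
dense open substack. Then $\cM$ is proper if the following holds for every DVR $R$ over $\Lambda$, with fraction field $K$,
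and every $x\in U(K)$. After an extension of $R$, the point $x$ extends to $\cM(R)$; and for any two such points of $\cM(R)$,
the identity of $x$ extends to an isomorphism between them, again after an extension of $R$.
This is the refined valuative criterion \cite[Tag 0CQL]{St}, applied to the diagonal and then to $\cM$.

\subsection{Barycentric objects}\label{Bary}
Let $\cM$ be a log smooth algebraic stack of finite type over $\Lambda$. Let $x:S\ra\cM$ be a log morphism, where
the log structure of $S$ is locally free. At a geometric point $s$, the homomorphism
$\oM_{\cM,x(s)}\ra\oM_{S,s}\cong\NN^q$ is an unordered list of $q$ lattice points in the cone
$\kappa_s=\mathrm{Hom}(\oM_{\cM,x(s)},\RR_{\ge0})$. For a face $\tau$, let $b(\tau)$ be the sum of the
primitive generators of its rays.

We call $x$ {\em barycentric} if for every $s$ there is a chain of faces
\[ \tau_0\subsetneq\tau_1\subsetneq\dots\subsetneq\tau_l=\kappa_s,\qquad l\ge 0, \]
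with $\tau_0$ simplicial (possibly zero) and $\tau_1,\dots,\tau_l$ not simplicial, such that the list consists, without
repetition, of the primitive ray generators of $\tau_0$ and of $b(\tau_1),\dots,b(\tau_l)$. Like the minimality condition
of \cite{Kim}, this selects locally free log structures on the base. Let $\cM^\flat$ be the stack over schemes whose objects
over a scheme consist of a log structure on it and a barycentric morphism to $\cM$.

\begin{Lemma}\label{Flat}
The stack $\cM^\flat$ is algebraic and smooth over $\Lambda$. The morphism $\cM^\flat\ra\cM$ is proper with finite diagonal and
is an isomorphism over $\cM^\circ$. The complement of $\cM^\circ$ in $\cM^\flat$ is a relative normal crossings divisor.
\end{Lemma}

\begin{proof}
The definition commutes with strict base change. Locally $\cM$ has a strict smooth morphism to $[X_\kappa/T]$, where
$X_\kappa$ is an affine toric scheme with torus $T$ and cone $\kappa$ \cite{Ol}. So we may take $\cM=X_\kappa$.

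The lists attached to chains ending at arbitrary faces of $\kappa$ span the cones of a simplicial subdivision of $\kappa$. This follows by
induction on dimension: a simplicial face is left alone, and any other face $\tau$ is replaced by the cone with apex $b(\tau)$ over its subdivided boundary.

Fix such a list $v_1,\dots,v_q$. An object of $\cM^\flat$ whose lists are all sublists of this one is a strict morphism
$S\ra[\Af^q/\GG_m^q]$ together with a lift to $X_\kappa$ of the induced morphism to $[X_\kappa/T]$. These objects form an open substack
$[(\Af^q\times T)/\GG_m^q]$, which is smooth with normal crossings boundary. Since the $v_i$ are independent,
$\GG_m^q\ra T$ has finite kernel. Thus $\cM^\flat$ is the toric stack of a simplicial stacky fan, as in \cite{BCS}.
It has finite diagonal, and its coarse space is the toric scheme of the subdivision, which is proper over $X_\kappa$.
\end{proof}

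\section{Log Models}\label{Models}

Here we construct the targets for Main Theorem A. We work over $\CC$. Let $\sigma$ exchange the factors of $X\times X$, let
$\Gamma=\{1,\sigma\}$, and let $\fg$ be the Lie algebra of $G$.

\subsection{}\label{Model}
Let $Y\subset X\times X$ be an irreducible closed $G\times\Gamma$-stable subvariety. A {\em log model} of $Y$ is a normal projective
$G\times\Gamma$-variety $W$, with an equivariant birational morphism $W\ra Y$ and a $G\times\Gamma$-stable reduced divisor $D$, such that the divisorial log structure of $D$ is log smooth.
Denote by $W_1$ the reduced closed subscheme of points where $\fg\ot\co_W\ra T^\dagger_W$ is not surjective.

\begin{Prop}\label{Good}
Suppose that $Y$ has complexity at most one, and let $Y'\subsetneq Y$ be closed and $G\times\Gamma$-stable.
There is a log model with $D$ containing the preimage of $Y'$, for which either $W_1=\emptyset$ or the following holds.
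There are a smooth projective curve $\Theta$ with a $\Gamma$-action, a finite $\Gamma$-stable subset $\Sigma\subset\Theta$, and $\Gamma$-equivariant morphisms
\[ \nu:W_1\ra\Theta,\qquad j:\nu^*\Omega_\Theta(\log\Sigma)\ra\Omega^\dagger_W|_{W_1} \]
such that:
\begin{enumerate}
\item At each point of $W_1$, the map $j$ is an isomorphism onto the annihilator of $\fg$.
\item If $\sigma$ fixes $c\in\Theta$, it acts trivially on the fiber of $\Omega_\Theta(\log\Sigma)$ at $c$.
\item Each point of $W_1$ has a neighborhood in $W$ with a log morphism to $(\Theta,\Sigma)$ which induces $\nu$ and $j$.
\end{enumerate}
\end{Prop}

\subsection{Big open sets}
Call an open subset of a $G\times\Gamma$-variety {\em big} if it is $B\times\Gamma$-stable and meets every $G$-orbit. The $G$-translates of a big
open set cover the variety. Since orbits are irreducible, the intersection of two big open sets is big.

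\begin{Lemma}\label{Big}
Let $W$ be a normal projective $G\times\Gamma$-variety, $O\subset W$ a big open set, and $J$ a nonzero $B\times\Gamma$-stable ideal sheaf on $O$.
There are a normal projective equivariant modification $W'\ra W$, a $G\times\Gamma$-stable effective Cartier divisor $D'$ on $W'$, and a big open set $O'\subset W'$
lying over $O$, such that $J\co_{O'}=\co_{O'}(-D')$ and $O'\ra O$ is an isomorphism away from the zeros of $J$.
\end{Lemma}

\begin{proof}
Extend $J$ to $W$ by schematic closure and put $J^G=\sum_{\gamma\in G}\gamma J$. Let $W'$ be the normalized blow-up of $J^G$, with $J^G\co_{W'}=\co(-D')$.
At each point of $W'$ this invertible ideal is generated by a single $\gamma J$. Hence the open set where $J\co_{W'}=J^G\co_{W'}$ is big.
Let $O'$ be its intersection with the preimage of $O$.
\end{proof}

\subsection{Proof of Proposition \ref{Good}}
We make several modifications, keeping the notation $W$, $O$ for the current variety and its big open set.

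\subsubsection{Reduction to a torus}
Normalize $Y$ and choose an ample $G\times\Gamma$-linearized line bundle on it. Among the $B$-eigensections of its positive powers, choose
one, $s$, whose weight is nonzero on as many simple coroots as possible. Replacing $s$ by $s\cdot\sigma(s)$, we make it $\Gamma$-invariant. Let $P=P_uL$ be
the stabilizer of $\CC s$, where the Levi subgroup $L$ contains a maximal torus of $B$. By maximality, every $B$-eigensection is a $P$-eigensection.

Let $M$ be the simple $G$-module generated by $s$. The local structure theorem \cite{BLV, Kn} gives a $P$-equivariant morphism from the open set $\{s\ne0\}$ of
$\PP(M^\vee)$ to $P/L\cong P_u$. Hence $Y_s\cong P_u\times Z_1$ for an affine $L$-variety $Z_1$. A $(B\cap L)$-eigenfunction in $\CC[Z_1]=\CC[Y_s]^{P_u}$ is
a $B$-eigensection divided by a power of $s$, so it is an $L$-eigenfunction. Therefore $[L,L]$ acts trivially on $Z_1$.

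Let $W$ be the normalized closure of the graph of $Y\dashrightarrow\PP(M^\vee)$, and let $O$ be the preimage of $\{s\neq0\}\subset\PP(M^\vee)$. This is a big open set. It, and every big open set
lying over it in a later modification, has the form
\[ O\cong P_u\times Z_O, \]
where $Z_O$ is normal and $B\cap L$ acts on $Z_O$ through a faithful action of a torus $A$. We have $\CC(Y)^B=\CC(Z_O)^A=\CC(\Theta)$, where $\Theta$ is a point or a smooth
projective curve. The rational map $\mu:O\dashrightarrow\Theta$ is $B$-invariant and $\Gamma$-equivariant.

\subsubsection{The first two modifications}
If $\Theta$ is a curve, apply Lemma \ref{Big} to the base ideal of the pencil given by a nonconstant $\Gamma$-invariant function in $\CC(\Theta)$. The function
becomes a morphism $O\ra\PP^1$, and then $\mu$ is a morphism because $O$ is normal.

A faithful torus action is generically a trivial torsor. So $O$ has a dense $B\times\Gamma$-stable open subset $P_u\times A\times\Theta^\circ$, with $\Theta^\circ$ open in $\Theta$,
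and we may take it disjoint from the preimage of $Y'$. Apply Lemma \ref{Big} to its complement. We obtain a $G\times\Gamma$-stable reduced divisor $D$ with
\[ O\setminus D=P_u\times A\times\Theta^\circ . \]
Since $O$ is big, $D$ contains the preimage of $Y'$.

If $\Theta$ is a point, then $Z_O$ is toric with boundary $D\cap Z_O$. So $O$ is log smooth and $\mathrm{Lie}\,B$ generates $T^\dagger_O$.
Translating by $G$, we see that $W$ is a log model with $W_1=\emptyset$. From now on $\Theta$ is a curve.

\subsubsection{The last modification}
Let $c\in\Theta$ have uniformizer $t$. By Sumihiro's theorem, $Z_O$ is covered by $A$-stable affine open sets. Take one which meets $\mu^{-1}(c)$ and localize it at $c$.
Its coordinate ring is spanned by eigenfunctions $h\chi^u$, with $h\in\CC(\Theta)$ and $u$ a character of $A$. Such a function is regular if and only if it has nonnegative order along
the finitely many $A$-stable prime divisors. These orders have the form $e\,\mathrm{ord}_c(h)+\langle v,u\rangle$ with $e\ge 0$, and $e>0$ exactly for the divisors over $c$.
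Thus, near $\mu^{-1}(c)$, the open set is the pullback by $t:\Theta\dashrightarrow\Af^1$ of the toric variety whose cone is spanned by the vectors $(e,v)$. There are two cases of interest.
\begin{itemize}
\item[(i)] The set $\mu^{-1}(c)$ is contained in $D$. Then $D$ is the toric boundary. The pair is log smooth over $(\Theta,c)$, and $A$ acts transitively on each stratum over $c$.
\item[(ii)] We have $c\in\Theta^\circ$, and no component of $D\cap O$ lies over $c$. Then the only vector with $e>0$ is $(1,0)$. The pair is the product of a toric $A$-variety with a neighborhood of $c$.
\end{itemize}
Case (ii) holds outside a finite subset of $\Theta$. Over the complement of that subset $O$ is log smooth, so $W_1\cap O$ is already defined there. Enlarge the subset to a finite $\Gamma$-stable set $\Sigma$
which contains the isolated fixed points of $\sigma$ and the images of those components of $W_1\cap O$ which do not dominate $\Theta$. Then (2) holds, because residues are invariant.

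Apply Lemma \ref{Big} to $\mu^{-1}(\Sigma)$, and replace $D$ by the union of its preimage and the new divisor. The set $O$ is unchanged over $\Theta\setminus\Sigma$, and now (i) holds over $\Sigma$.
Hence $\mu:O\ra(\Theta,\Sigma)$ is log smooth, and $\mathrm{Lie}\,B$ generates the corank one subbundle $\ker d\mu\subset T^\dagger_O$. As $O$ is big, $W$ is a log model.

Each component of $W_1\cap O$ is $B$-stable, and either lies over $\Sigma$ or dominates $\Theta$. By (i) and (ii) it is the closure of a stratum. So the ideal $I$ of $W_1$ is locally generated by monomials, and
\begin{equation}\label{dI} dI\subset I\cdot\Omega^\dagger_W. \end{equation}

\subsubsection{Gluing}
At a point of $W_1\cap O$ the image of $\fg$ equals $\ker d\mu$. So if $\vartheta$ is a local generator of $\Omega_\Theta(\log\Sigma)$ and $\xi\in\fg$, the function $\langle\xi,\mu^*\vartheta\rangle$ lies in $I$.
The form $\vartheta$ is closed, so \eqref{dI} gives, for the Lie derivative,
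\[ \mathrm{Lie}_\xi(\mu^*\vartheta)=d\langle\xi,\mu^*\vartheta\rangle\in I\cdot\Omega_W^\dagger . \]
Fix $y\in W_1$. On the irreducible open set $\{\gamma\in G:\gamma y\in O\}$, the map $\gamma\mapsto\mu(\gamma y)$ has zero derivative and is therefore constant. By the last formula, so is the map
$\gamma\mapsto(\gamma^*\mu^*\vartheta)(y)$. Hence the log morphisms $\mu\circ\gamma:\gamma^{-1}O\ra(\Theta,\Sigma)$ and their log differentials agree at the points of $W_1$.
As $W_1$ is reduced, they glue to $\nu$ and $j$. These are $\Gamma$-equivariant because $\Gamma$ commutes with $G$, and (1) and (3) hold by construction. \hfill$\Box$

\section{Stacks of Hyperelliptic Log Stable Maps}

In this section and the next, $W$ is one of the following.
\begin{itemize}
\item Over $\CC$: a log model as in \ref{Model}.
\item Over $\ZZ[1/2]$: a smooth projective scheme, with the log structure of a relative simple normal crossings divisor $D_1+\dots+D_k$, and with an involution $\sigma$ preserving every $D_i$.
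\end{itemize}

\subsection{Definition}\label{Def}
An $n$-pointed, genus $g$, {\em hyperelliptic log stable map} to $W$ over a log scheme $S$ consists of:
\begin{enumerate}
\item a log curve $\pi:C\ra S$ of genus $g$, with $n$ of its markings labeled $p_1,\dots,p_n$;
\item an involution $\iota$ of the log curve over $S$ such that $(R^1\pi_*\co_C)^\iota=0$;
\item a log morphism $F:C\ra W$ with $F\circ\iota=\sigma\circ F$, whose underlying map is stable when all the markings are counted.
\end{enumerate}
We denote their stack by $\cH_{g,n}(W)$. Since $2$ is invertible, taking invariants is exact and commutes with base change. So the condition in (2) is open and closed.
It says that the prestable curve $C/\iota$ has genus zero.

\subsection{Algebraicity}

\begin{Prop}\label{Alg}
Over $\CC$, each connected component of $\cH_{g,n}(W)$ is a proper DM log stack. Over $\ZZ[1/2]$, the part of $\cH_{g,n}(W)$ with given degree, number of markings and contact orders
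is a log algebraic stack of finite type with finite diagonal. It is proper if it is log smooth.
\end{Prop}

\begin{proof}
Over $\CC$, stable log maps with fixed discrete data to a projective log scheme form a proper DM log stack \cite[Theorem 1.1.1]{ACMW}, \cite{W2}. Forgetting or adding labels of markings is finite \'etale.
An automorphism $\iota$ with $F\circ\iota=\sigma\circ F$ is an isomorphism between $(C,\sigma\circ F)$ and $(C,F)$. Its choice is thus a base change of the diagonal, and the equation $\iota^2=\mathrm{id}$ is a base change of the
unit section of the inertia stack. Both are finite, and so is saturation. This proves the first statement.

Over $\ZZ[1/2]$, usual stable maps to $W$ form a proper algebraic stack $\cK$ with finite diagonal \cite{AO}. Give it the log structure of its curves. As above, log curves with an
involution as in (2) and an equivariant stable map of underlying schemes form a log stack $\cK'$, finite over $\cK$. Let $S\ra\cK'$ be a strict smooth chart. We show that the equivariant log enhancements
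of the underlying map are represented, \'etale locally on $S$, by a quasi-affine log scheme of finite type over $S$.

An enhancement is given, for each $i$, by an invariant section $\alpha$ of $\oM_C$ and an equivariant isomorphism $\co(-\alpha)\cong F^*\co(-D_i)$ compatible with the maps to $\co_C$. Fix $i$.
On a geometric fiber, $\alpha$ is a piecewise linear function on the dual graph with integer slopes. Its slopes on the legs are the contact orders, and the sum of its outgoing slopes at a vertex is the degree of $F^*\co(D_i)$ there.
Its slope is zero on an edge reversed by $\iota$. The quotient of the graph by $\iota$ is a tree, since its first cohomology embeds in $H^1(C,\co_C)^\iota$. Hence the orbit of any other edge separates the graph.
Summing over the vertices on one side, we find that the slope on the edge is a rational number determined by the degrees and the contact orders. This number is unchanged under generization.

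Shrink $S$ around a geometric point $s$, so that $Q=\oM_{S,s}$ is a chart and all dual graphs are contractions of that of $C_s$. Pass to the open subset where the nodes with nonintegral slope are smoothed.
Since the quotient graph is a tree, there is an invariant section $\alpha_0$ of $\oM_C^{gp}$ with the prescribed slopes and with values $\alpha_0(v)\in Q^{gp}$ at the vertices. Any $\alpha$ differs from $\alpha_0$ by a section from the base.
Pass to the locally closed subscheme where $\co(\alpha_0)\ot F^*\co(-D_i)$ comes from the base, and trivialize this bundle locally.

Over a log scheme $S'\ra S$, a section $\alpha$ of $\oM_C^{gp}$ with the prescribed slopes, together with an isomorphism as above, is now the same as a section of $M_{S'}^{gp}$.
The requirement $\alpha\in\oM_C$ is represented by $S\times_{\Spec\ZZ[Q]}\Spec\ZZ[Q']$, where $Q'\subset Q^{gp}\oplus\ZZ$ is the saturated monoid generated by $Q$ and the elements $(\alpha_0(v),1)$.
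Equivariance and compatibility with the maps to $\co_C$ are closed conditions. Thus our stack is representable, separated and of finite type over $\cK'$. In particular its diagonal is finite.

Finally, suppose that it is log smooth, so that its interior is dense. We check the existence part of \ref{Val}. A $K$-point of the interior has a limit $F:C\ra W$ as a usual marked stable map, after an extension of $R$.
The involution extends, by uniqueness of this limit. By \ref{Div}, $C$ is a log curve over $\Spec R$, and $F$ and $\iota$ are log morphisms.
\end{proof}

\section{Obstructions}

\subsection{}
We show that the invariant obstructions vanish once the domain is allowed to move.

\begin{Thm}\label{Smooth}
The stack $\cH_{g,n}(W)$ is log smooth over $\Lambda$ in each of the following cases.
\begin{itemize}
\item[(a)] $T^\dagger_W$ is generated by $\sigma$-invariant global sections.
\item[(b)] $W$ is a log model as in Proposition \ref{Good}.
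\end{itemize}
\end{Thm}

\begin{proof}
By \cite{Ol}, it suffices to lift objects along a strict small extension $S\subset S'$ of Artinian local log schemes with algebraically closed residue field, which in case (b) we may take to be $\CC$.
Let $I$ be the ideal of the extension and $(C,\iota,F)$ the closed fiber.

By \cite[3.9 and 3.14]{K1}, liftings of the log curve exist, their classes form a torsor under $H^1(T_C^\dagger)\ot I$, and their automorphisms are $H^0(T^\dagger_C)\ot I$. The higher cohomology of $\ZZ/2$ with
coefficients in these groups vanishes. So equivariant liftings exist, and their classes form a torsor under $H^1(T_C^\dagger)^\iota\ot I$. For such a lifting, the obstruction to lifting the log map lies in
$H^1(F^*T^\dagger_W)^\iota\ot I$. Changing the lifting changes the obstruction by the image of the difference under $dF$. If the obstruction vanishes, the liftings of the map form an affine space with an involution,
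and a fixed point is an equivariant lifting. It therefore suffices to prove that
\[ dF:H^1(C,T_C^\dagger)^\iota\ra H^1(C,F^*T_W^\dagger)^\iota \]
is surjective. By Serre duality, we must show that an invariant homomorphism
\[ \eta:F^*T_W^\dagger\ra\omega_C\qquad\text{with}\qquad\eta\circ dF=0 \]
is zero. By \ref{Def}(2) and duality, $H^0(C,\omega_C)^\iota=0$. So $\eta$ kills every $\sigma$-invariant global section of $T^\dagger_W$. This settles (a).

In case (b), $\eta$ kills $\fg$. Let $C^+$ be the union of the irreducible components on which $\eta$ is not identically zero, and suppose that it is nonempty. It is $\iota$-stable, and $F(C^+)\subset W_1$. By \ref{Good}(1), the restriction of $\eta$ to $C^+$
is a section of the line subbundle
\[ (\nu\circ F)^*\Omega_\Theta(\log\Sigma)\ot\omega_C\ \subset\ F^*\Omega^\dagger_W\ot\omega_C . \]
If $\nu\circ F$ were nonconstant on a component of $C^+$, its differential would be nonzero at the generic point, since the characteristic is zero. By \ref{Good}(3), this contradicts $\eta\circ dF=0$.
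So $\nu\circ F$ is locally constant on $C^+$. By \ref{Good}(2), the bundle $(\nu\circ F)^*\Omega_\Theta(\log\Sigma)$ is then equivariantly trivial. Thus $\eta$ becomes an invariant section of $\omega_C|_{C^+}$
which vanishes where $C^+$ meets the rest of $C$. Its extension by zero is a nonzero element of $H^0(C,\omega_C)^\iota$, a contradiction.
\end{proof}

\subsection{Proof of Main Theorem A}
Let $(C,p_1,\dots,p_n,f)$ be a geometric generic point of $Z$, with involution $\iota$. Let $Y\subset X\times X$ be the smallest closed $G$-stable subvariety through which
$(f,f\circ\iota)$ factors. It is irreducible and $\Gamma$-stable. Complexity does not increase on passing to an irreducible $G$-stable subvariety \cite{Vi}, so $Y$ has complexity at most one.
Let $W$ be given by Proposition \ref{Good}, where $Y'$ is the set of points with a coordinate in $\partial X$.

By the choice of $Y$, the generic point of $C$ avoids every proper closed $G$-stable subset of $Y$. So $(f,f\circ\iota)$ lifts uniquely to $F:C\ra W$, and $F^{-1}(D)$ is finite. Mark the set
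\begin{equation}\label{Marks} \{p_1,\iota p_1,\dots,p_n,\iota p_n\}\cup F^{-1}(D). \end{equation}
This gives a point of the interior of $\cH_{g,n}(W)$. Let $\cH$ be its connected component, and put $\widetilde{Z}=\cH^\flat$.

\medskip

{\em Smoothness and properness.} By Proposition \ref{Alg} and Theorem \ref{Smooth}, $\cH$ is a proper, log smooth DM stack. In particular it is integral. Now apply Lemma \ref{Flat}.

\medskip

{\em The forgetful morphism.} Compose the universal map over $\cH$ with the first projection to $X$, forget the unlabeled markings, and stabilize. Over $\cH^\circ$ the curve is not changed.
Contact orders are locally constant, so over $\cH^\circ$ the map meets $\partial X$ only at the labeled markings. By \ref{Div} we obtain a stable log map to $(X,\partial X)$, hence a $G$-equivariant morphism
$\cH\ra\oM_{g,n}(X,\beta)$. The image of $\cH^\circ$ is irreducible, lies in $H_{g,n}(X,\beta)$, and contains the generic point of $Z$. So $\cH$ maps onto $\overline{Z}$.

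\medskip

{\em Birationality.} The set of markings is given by \eqref{Marks} at every point of $\cH^\circ$, since this is an open and closed condition. Likewise $\iota$ fixes $p_1$ everywhere when $g=1$.
Thus $\iota$ is determined by the pointed curve. Consider the dense open part of $\cH^\circ$ where $F(C)$ meets the locus on which $W\ra Y$ is an isomorphism. There $F$, and hence the set of markings, is determined by $f$ and the pointed curve.
So the morphism from this open part to $Z$ is dominant and fully faithful on geometric points. In characteristic zero such a morphism of integral DM stacks is birational. \hfill$\Box$

\subsection{Remark}
The proof uses only the complexity of $Y$. So it applies, for an arbitrary $G$-variety $X$, to each component $Z$ for which $Y$ has complexity at most one.
If $X$ is homogeneous, then $Y$ is one of the finitely many orbit closures in $X\times X$. Finitely many targets $W$ then serve for all $g$, $n$ and $\beta$.

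\section{Grassmannians}

We now work over $\ZZ[1/2]$ and assume that $U_{g,n}$ is nonempty. The modification in Main Theorem A occurs where two conjugate points are in special position in $X$.
This never happens for the complete linear system of $E$ twisted by the hyperelliptic pencil. So we apply the construction to that system, and afterwards divide by the choices of coordinates. Its dimension is
\[ N=d+k(3-g)=\chi(E)+2k\ge 2k. \]

\subsection{The target}\label{Coll}
Let $E_1$ and $E_2$ be the tautological quotients on $\Gr_k(\co^N)\times\Gr_k(\co^N)$, and let $u:\co^N\ra E_1\oplus E_2$ be the natural map. For $1\le j\le k$, let $I_j$ be the ideal of minors of $u$ of size $k+j$.
Let $W$ be the blow-up of $I_1\cdots I_k$. It carries commuting actions of $\GL_N$ and $\sigma$. Locally it is a space of complete collineations \cite{Va}; we recall the coordinates.

Every geometric point of the product has a $\GL_N$-translate in the open set where the two quotients are given by matrices $(1\,|\,x_1)$ and $(1\,|\,x_2)$. There $I_j$ is the ideal of $j\times j$ minors of $x_2-x_1$.
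Blow up $I_1$, and use an entry $t_1$ which generates it as a pivot for Gaussian elimination. What remains is $t_1$ times a smaller matrix of free variables, and $I_j$ becomes $t_1^j$ times the ideal of its minors of size $j-1$.
By induction, $W$ is covered over this open set by affine spaces on which, up to permutations of rows and columns,
\begin{equation}\label{Gauss} x_2-x_1=\lambda\cdot\mathrm{diag}(t_1,\ t_1t_2,\ \dots,\ t_1\cdots t_k)\cdot\rho . \end{equation}
Here $\lambda$ is lower unitriangular of size $k\times k$, and $\rho$ is upper unitriangular of size $k\times(N-k)$. The coordinates are the $t_j$ and the free entries of $x_1$, $\lambda$ and $\rho$. We read off three facts.
\begin{itemize}
\item $W$ is smooth, and the divisors $D_j=\{t_j=0\}$ have simple normal crossings. They are globally defined and invariant, since $I_j\co_W=(t_1^jt_2^{j-1}\cdots t_j)$.
\item $\mathfrak{gl}_N$ generates $T_W^\dagger$. Indeed, simultaneous translations move $x_1$; left multiplication by lower triangular matrices gives the directions of $\lambda$ and the fields $t_j\partial/\partial t_j$; and right multiplication gives the directions of $\rho$.
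\item The image of $u$ on $W$ is a locally free quotient $\mathcal{Q}$ of $\co_W^N$ of rank $2k$. It is $\sigma$-equivariant and surjects onto $E_1$.
\end{itemize}

\begin{Lemma}\label{Lift}
Let $\psi:C\ra P=C/\iota$ be a smooth hyperelliptic curve over a scheme $S$ with trivial log structure, marked along its ramification divisor $\Delta$. Let $f':C\ra\Gr_k(\co^N)$ be given by a quotient $E'$.
Then $(f',f'\circ\iota)$ lifts to a log map $F:C\ra W$ with all contact orders $(1,0,\dots,0)$ if and only if $\co_P^N\ra\psi_*E'$ is surjective. In that case the lift is unique and equivariant, and $F^*\mathcal{Q}=\psi^*\psi_*E'$.
\end{Lemma}

\begin{proof}
The curve $C\times_PC$ is the union of the diagonal and the graph of $\iota$, which meet along $\Delta$. Hence there is an exact sequence
\[ 0\ra\psi^*\psi_*E'\ra E'\oplus\iota^*E'\ra E'|_\Delta\ra0, \]
and the pullback $u_C$ of $u$ factors through its first term.

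If $\co_P^N\ra\psi_*E'$ is surjective, the cokernel of $u_C$ is $E'|_\Delta$. Then $I_j\co_C=\co(-j\Delta)$ is invertible. So there is a unique lift, and it satisfies $F^*D_1=\Delta$ and $F^*D_j=0$ for $j>1$.
The surjection $F^*\mathcal{Q}\ra\psi^*\psi_*E'$ is an isomorphism, as both have rank $2k$.

Conversely, if $F$ exists, then by \eqref{Gauss} the cokernel of $u_C$ is locally free of rank $k$ over $\co_\Delta$. Its surjection onto $E'|_\Delta$ is therefore an isomorphism. So $\co_C^N$ surjects onto $\psi^*\psi_*E'$, and we conclude by faithful flatness of $\psi$.
\end{proof}

\subsection{}\label{Bundles}
Put $n_0=1$ if $g=1$, and $n_0=0$ otherwise. Let $\sigma$ act trivially on $\PP^1$. For a hyperelliptic log stable map $(a,F):C\ra\PP^1\times W$, write
\[ A=a^*\co(1),\qquad E'=F^*E_1,\qquad E=E'\ot A^{-1}. \]
Let $\cH$ be the open and closed part of $\cH_{g,n_0}(\PP^1\times W)$ where $\deg A=2$, $\deg E'=d+2k$, and there are $2g+2$ markings, all fixed by $\iota$ and of contact order $(1,0,\dots,0)$.
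These data determine the degree with respect to the line bundle $\co(1)\ot(\det E_1\ot\det E_2)^{m}\ot I_1\cdots I_k\co_W$, which is ample for large $m$. By Theorem \ref{Smooth}(a) and Proposition \ref{Alg}, $\cH$ is log smooth and proper, with finite diagonal.

The map $a$ descends to $\bar{a}:P=C/\iota\ra\PP^1$. This has degree one over $\cH^\circ$, and so everywhere. Hence each fiber of $P$ has one component $P_0$ mapped isomorphically to $\PP^1$, and the others are contracted.

For $j=0,1$, on each fiber $H^1(C,F^*\mathcal{Q}\ot A^{-j})^\iota$ is a quotient of $H^1(P,\bar{a}^*\co(-j))^N=0$. Therefore
\[ \cV_j=\big(\pi_*(F^*\mathcal{Q}\ot A^{-j})\big)^\iota \]
is a vector bundle on $\cH$ whose formation commutes with base change. There are natural maps
\[ \co^N\ra\cV_0\ra\pi_*E',\qquad\cV_1\ra\pi_*E . \]
By Lemma \ref{Lift}, we have $\cV_0=\pi_*E'$ and $\cV_1=\pi_*E$ over $\cH^\circ$, and $R^1\pi_*E'$ vanishes there. So $\cV_0$ has rank $N$.

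\subsection{Centered maps}\label{Center}
A node $e$ of a geometric fiber of $P$ divides the images of the $2g+2$ markings into two parts. Call $e$ {\em balanced} if both parts have $g+1$ elements. All balanced nodes define the same partition; call one of its parts the first.
Set $\epsilon_e=1$ if $P_0$ lies on the side of $e$ containing the first part, and $\epsilon_e=-1$ otherwise. Let $\ell_e\in\oM_S$ be the smoothing parameter of $e$. It is that of a node of $C$ above $e$, doubled if there is only one such node.

An object of $\cH$ is {\em centered} if, on every geometric fiber:
\begin{itemize}
\item for each node of $P$, the side not containing $P_0$ has at most $g+1$ markings;
\item $\sum_{e\ \mathrm{balanced}}\epsilon_e\ell_e=0$ in $\oM_S^{gp}$.
\end{itemize}
This is a logarithmic form of Kirwan's blow-up of the semistable binary forms. The first condition is open. The sum in the second is, locally and up to sign, a section $\delta$ of $\oM^{gp}$.
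If $Q$ is a chart, the equation $\delta=0$ is represented by the affine log \'etale morphism with chart $Q\ra(Q+\ZZ\delta)^{\mathrm{sat}}$. So the centered objects form a log smooth, separated stack $\cH^c$ of finite type, with interior $\cH^\circ$.

Let $R$ be a henselian DVR with algebraically closed residue field. Consider an $R$-point of $\cH$ whose generic point is in the interior, with the log structure of \ref{Div}.
Smooth models of the line $P_K$ are the vertices of its Bruhat--Tits tree, and $\bar{a}$ defines one of them. The branch points are $2g+2$ ends of the tree.
The points of the tree from which no direction leads to more than $g+1$ of these ends form a single vertex or a segment between two vertices.
The dual tree of the special fiber of $P$, with the lengths $\ell_e$, embeds in the Bruhat--Tits tree, and its balanced edges make up this segment. Thus {\em the $R$-point is centered if and only if the vertex of $\bar{a}$ is the midpoint of the segment} (or is that single vertex).
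This depends only on $\bar{a}:P_K\cong\PP^1_K$ and the branch points. It can be arranged after a ramified extension, and it determines $\bar{a}$ up to $\PGL_2(R)$.

\subsection{The moduli problem}\label{Complete}
Let $\cT$ be the stack of centered objects of $\cH$ together with a homomorphism $\varphi:V\ot\co_S\ra\cV_1$, such that on every geometric fiber:
\begin{enumerate}
\item the $N$ tautological sections of $E'$ are linearly independent;
\item the map $V\ot\co_C\ra E$ induced by $\varphi$ is surjective.
\end{enumerate}
It is open in a vector bundle over $\cH^c$. The group $G=(\GL_2\times\GL_N)/\GG_m$, with $\GG_m$ embedded diagonally, acts on $\PP^1\times W$ and on the bundles $\mathcal{Q}\ot\co(-1)$ and $E_1\ot\co(-1)$. Hence it acts on $\cT$. Put
\[ \cM_{n_0}=[\cT/G]. \]
By (2) and stabilization, there is a $\GL(V)$-equivariant morphism $\cM_{n_0}\ra\oM_{g,n_0}(\Gr_k(V),d)$. Inductively, let $\cM_{n+1}$ be the pullback to $\cM_n$ of the universal curve of $\oM_{g,n}(\Gr_k(V),d)$.
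It maps to $\oM_{g,n+1}(\Gr_k(V),d)$. We define
\[ \widetilde{U}_{g,n}=\cM_n^\flat . \]

\subsection{Proof of Main Theorem B}
By Lemma \ref{Flat}, it suffices to show that $\cM_n$ is log smooth and proper with finite diagonal, and that its interior is $U_{g,n}$. If this holds for $\cM_n$, then $\cM_{n+1}$ is a log curve over it by \ref{Div},
and the same holds for $\cM_{n+1}$. So we take $n=n_0$.

\medskip

{\em Log smoothness.} The stack $\cT$ is log smooth by \ref{Center}, and $G$ is smooth.

\medskip

{\em The interior.} Let $C$ be smooth and identify $P$ with $\PP^1$. Then $\psi_*(E\ot A)=(\psi_*E)(1)$ is globally generated if and only if $H^1(C,E)=0$, and in that case it has $N$ independent sections.
By Lemma \ref{Lift}, an object of $\cT^\circ$ is therefore an object $(C,\,V\ot\co_C\ra E)$ of $U_{g,n_0}$, together with an isomorphism $\bar{a}:P\cong\PP^1_S$ and a basis of $\pi_*(E\ot A)$.
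These two choices form a $G$-torsor. So $\cM^\circ_{n_0}=U_{g,n_0}$.

\medskip

{\em Properness.} The stack $\cM_{n_0}$ is of finite type. Its diagonal is affine, because $G$ is affine and $\cT$ has finite diagonal. So the diagonal is finite once we have checked the criterion \ref{Val}.

Let $x=(C_K,f_K)$ be a $K$-point of $U_{g,n_0}$, with quotient bundle $E_K$. We extend $R$ freely. In particular we may take it henselian with algebraically closed residue field, so that $R$-points of $\cM_{n_0}$ lift to $\cT$.
Given $\bar{a}:P_K\cong\PP^1_K$, choose a prestable model $C_1$ of $C_K$ on which $f_K$ and $a$ extend. Then $E_K$ and $A$ extend to $C_1$ as pullbacks of the tautological bundles. Put
\[ H_a=H^0(C_1,E\ot A)\ \subset\ H^0(C_K,E_K\ot A). \]
This is a free $R$-module of rank $N$, compatible with extensions of $R$. It does not depend on $C_1$, because any two such models are normal and are dominated by a third normal model.

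\smallskip

- Uniqueness: Let $y\in\cT(R)$ lie over $x$, with curve $C$. By \ref{Complete}(2), $f_K$ extends to $C$ with quotient bundle $E$. So $H^0(C,E')=H_a$. By \ref{Complete}(1), the map $R^N\ra H_a$ is injective modulo the maximal ideal, and so it is an isomorphism.
Thus the basis given by $y$ is an $R$-basis of $H_a$.

Let $y'$ be another such point. By \ref{Center}, after moving $y'$ by an element of $G(R)$ we may assume that the two maps $a$ agree. Then the two bases differ by an element of $\GL_N(R)$.
So the element of $G(K)$ which relates the generic points of $y$ and $y'$ lies in $G(R)$. Since $\cT$ is separated, it relates $y$ and $y'$.

\smallskip

- Existence: Choose $\bar{a}$ at the midpoint, as in \ref{Center}, and choose an $R$-basis of $H_a$. This gives a $K$-point of $\cT^\circ$. Since $\cH$ is proper, its image in $\cH$ extends to an $R$-point $(C,\iota,a,F)$, and this point is centered.

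The products of elements of $V$ with sections of $\co(1)$ generate $E\ot A$ on $C_1$. So our basis defines a morphism $C_1\ra\Gr_k(\co^N)$ with quotient bundle $E\ot A$.
On a normal model $C_2$ dominating $C$ and $C_1$, this morphism agrees with the one induced by $F$. Hence the bundles $E'$ and $E$ on $C$ have the same pullbacks to $C_2$ as the bundles $E\ot A$ and $E$ on $C_1$.
It follows that $H^0(C,E')=H_a=R^N$. Its reduction modulo the maximal ideal injects into the sections on the special fiber, so \ref{Complete}(1) holds. It also follows that $V$ maps to $H^0(C,E)$ and generates $E$.

It remains to extend $\varphi$, for which we show that $\cV_1\ra H^0(C,E)$ is an isomorphism. It is so over $K$, and both modules are free. So it suffices to check injectivity on the special fiber $C_0$.
Since $\cV_0$ has rank $N$, condition (1) shows that the fiber of $\cV_0$ injects into $H^0(C_0,E')$. Multiplication by a general section of $\co(1)$ embeds the fiber of $\cV_1$ in that of $\cV_0$, compatibly with $H^0(C_0,E)\ra H^0(C_0,E')$.
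Hence the fiber of $\cV_1$ injects into $H^0(C_0,E)$. We have obtained an $R$-point of $\cT$ over $x$. \hfill$\Box$

\end{document}
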